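\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\lk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\met}{\mathsf g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Distinguished Orbits and the Einstein Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Einstein equations, in vacuum or with an orthogonal perfect fluid, for spacetimes which are homogeneous under a unimodular completely solvable Lie group $S$ of any dimension. We show that every expanding solution converges, after rescaling, to one self-similar spacetime that does not depend on the initial data, provided that the exponents of this spacetime satisfy $p_{\max}-p_{\min}<\sum p_i-1$. The slices of the limit are Ricci solitons, and they are carried by $S$ itself exactly when the orbit of the Lie bracket is distinguished.

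The inequality holds for every Lie algebra which is not within bounded rank of being abelian, and it cannot be dropped. The proof rests on a convergence theorem for a second order moment map flow, valid for all linear actions of real reductive groups.

As an application, every expanding vacuum solution over the unitriangular $r\times r$ matrices converges when $r\geq 6$, while for $r=5$ the generic one misses the self-similar solution.
\end{abstract}

\section{Introduction}
The norm squared of the moment map was used by Kirwan \cite{Kir} and Ness \cite{Nes} to stratify representations of complex reductive groups; the real theory is developed in \cite{RS,HSS,Lau2,BL3}. An orbit is \textit{distinguished} when it contains a critical point of this function. Jablonski \cite{Jab} proved that the negative gradient flow carries such an orbit to a single orbit of the maximal compact subgroup; see \cite{BW} for arbitrary orbits. On nilpotent Lie brackets the gradient flow is the normalized Ricci flow, and its critical points are the Ricci solitons \cite{Lau1,Lau3}. Thus the Ricci flow on a nilpotent group forgets its initial metric. B\"ohm and Lafuente \cite{BL2} proved the same for solvable groups of real type.

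We ask whether an expanding universe forgets its initial data in the same way. In relativity, the expectation that solutions become self-similar is known as the similarity hypothesis \cite{CC}; compare \cite{Lot}. For homogeneous spacetimes it has been studied group by group, in $3+1$ dimensions \cite{CS,WH} and in $4+1$ dimensions \cite{Her}; see also \cite{GR}. We are not aware of an earlier convergence theorem for general nilpotent groups. The equations are of second order, the metric cannot usually be diagonalized, and there is no list of groups to go through.

Let $S$ be a simply connected, non-abelian, unimodular, completely solvable Lie group of dimension $n$, with Lie algebra $\s$. Every simply connected non-abelian nilpotent group is of this kind. A \textit{cosmology over $S$} is an expanding solution $-dt^2+\met_t$ of the Einstein equations in which each $\met_t$ is left-invariant. The matter is either absent, or is a perfect fluid moving orthogonally to the slices with density $\rho>0$ and pressure $(\gamma-1)\rho$, where $2/n<\gamma<2$. In vacuum we set $\gamma=2$. Put
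\begin{equation}\label{eq:eta}
\eta=\sup \frac{\scal^2}{|\Ric|^2},\qquad h=\max\{\eta,\,2/\gamma\},
\end{equation}
the supremum being taken over the left-invariant metrics on $S$. When $h>1$ we construct a self-similar solution
\[-dt^2+\ip{t^P\,\cdot\,}{t^P\,\cdot\,},\qquad \tr P=h,\]
whose slices are the Ricci soliton to which the Ricci flow on $S$ converges. We call it the \textit{soliton cosmology} of $S$, and we write $p_{\min},p_{\max}$ for the extreme eigenvalues of $P$. In vacuum, $P=\eta\Ric/\scal$, evaluated on the soliton. Our main results are the following.\\

\textbf{Theorem \ref{thm:main}} \textit{If $p_{\max}-p_{\min}<h-1$, then every cosmology over $S$ converges, after rescaling, to the soliton cosmology of $S$.}\\

\textbf{Corollary \ref{cor:rank}} \textit{Suppose that $\codim U+\dim [U,U]\geq 34$ for every subspace $U\subseteq\s$ or, more generally, that $S$ has one left-invariant metric with $\scal^2>(2+\sqrt3)|\Ric|^2$. Then the conclusion above holds in vacuum and for every $\gamma\in(2/n,2)$.}\\

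No smallness or further symmetry is assumed of the initial data, and $S$ need not admit a soliton itself. The constant $34$ does not depend on the dimension. Theorem \ref{thm:sharp} shows that the threshold $h-1$ is the correct one: an outer derivation whose weight lies beyond it prevents the generic solution from converging to the soliton cosmology.

Convergence is deduced from Theorem \ref{thm:flow}, a second order counterpart of Jablonski's theorem. Its proof uses a monotone quantity which combines two known ideas. Its shape is that of the monotone functions for diagonal Bianchi models \cite{WH,HU}. The linear coordinate appearing in those functions is replaced by the $\beta$-volume of B\"ohm and Lafuente \cite{BL1}, which they also applied to a second order Riemannian problem in \cite{BL4}. The curvature of the space of metrics then produces a term of the wrong sign, and the new point is that this term is absorbed exactly up to the threshold. Attractor theorems for a flat space of fields appear in \cite{STT}, and an instability caused by a curved space of fields was observed in \cite{Rev}.

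We do not treat non-unimodular groups, and we do not determine the late-time behavior beyond the threshold. Examples, and a bound on the expansion which needs no threshold, are given in Section 6.

\section{Notation and Technical Preliminaries}
Let $V$ be a real inner product space and $G\subseteq GL(V)$ a closed subgroup with $G=K\exp(\p)$, where $K=G\cap O(V)$ and $\p$ consists of the symmetric elements of $\g=\lk\oplus\p$. Fix an $\Ad K$-invariant inner product on $\g$ for which $\lk\perp\p$ and $\ad\p$ is symmetric.

\subsection*{Moment maps}
The moment map $m:V\setminus\{0\}\to\p$ is defined by
\[\ip{m(v)}{X}=\ip{X\cdot v}{v}/\|v\|^2,\qquad X\in\g.\]
It is $K$-equivariant, and $m(v)$ is orthogonal to the stabilizer of $v$ in $\g$. Up to a constant change of time, the negative gradient flow of $\|m\|^2$ on $\mathbb PV$ is induced by $v'=-m(v)\cdot v$. In particular, $[v]$ is critical if and only if $m(v)\cdot v\in\R v$.

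\begin{thm}[{\cite{RS}, \cite[Theorem 1.1]{BL3}}]\label{thm:KN}
If $0\notin\overline{G\cdot v}$, then the zeros of $m$ in $\overline{G\cdot v}$ form exactly one $K$-orbit.
\end{thm}

\subsection*{The label of an orbit}
Take $\beta\in\p$ and put $b=\|\beta\|$. Let $V_\lambda$ and $\g_\lambda$ be the eigenspaces of $\beta$ on $V$ and of $\ad\beta$ on $\g$. Sums of eigenspaces are written $V_{\geq\lambda}$, $\g_{>\lambda}$, and so on. Let $\mathfrak h_\beta=\g_0\cap\beta^\perp$. This is the Lie algebra of the reductive group $H_\beta=K_\beta\exp(\p\cap\mathfrak h_\beta)$, where $K_\beta$ is the centralizer of $\beta$ in $K$. The moment map of $H_\beta$ is the projection of $m$ to $\mathfrak h_\beta$.

Let $Q$ be the connected subgroup with Lie algebra $\g_{\geq0}$. Then $G=KQ$, and $Q$ preserves the subspaces $V_{\geq\lambda}$, $\g_{\geq\lambda}$ and $\g_{>\lambda}$. Every $x\in Q$ has the form $\exp(t\beta)\,\ell\,\exp Y$ with $\ell\in H_\beta$ and $Y\in\g_{>0}$. The formula $\chi(x)=e^{tb^2}$ defines a character of $Q$ with differential $\ip{\cdot}{\beta}$. We need the following part of the stratification theorem.

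\begin{thm}[{\cite{HSS,Lau2}, \cite[Theorem 1.3 and Section 7]{BL3}}]\label{thm:label}
For every non-zero $G$-orbit there exist $\beta\in\p$ and a point $u$ of the orbit such that $u\in V_{\geq b^2}$ and the component $u_0$ of $u$ in $V_{b^2}$ satisfies $0\notin\overline{H_\beta\cdot u_0}$.
\end{thm}

If $[u]$ is critical, then $u$ and $\beta=m(u)$ have these properties. From now on we fix an orbit together with such $u$ and $\beta$.

By Theorem \ref{thm:KN}, the set $\overline{H_\beta\cdot u_0}$ contains a zero $z_0$ of the moment map of $H_\beta$, unique up to $K_\beta$. Set $z=z_0/\|z_0\|$. Since $z\in V_{b^2}$, the vector $m(z)$ lies in $\g_0$ and satisfies $\ip{m(z)}{\beta}=b^2$. It is also orthogonal to $\mathfrak h_\beta$. Hence
\begin{equation}\label{eq:z}
m(z)=\beta,\qquad \beta\cdot z=b^2z .
\end{equation}

We will often use two facts about functions on $[0,\infty)$. An integrable function with bounded derivative tends to zero. A convergent function with bounded second derivative has derivative tending to zero.

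\section{Comparison of Curves with the Gradient Flow}
The following lemma transports $\beta$ along an arbitrary curve in the orbit. For a symmetric operator $T$, we write $|T|$ for the operator obtained by taking absolute values of the eigenvalues.

\begin{lemma}\label{lem:frame}
Let $g:[0,\infty)\to G$ be smooth with $\sigma=g'g^{-1}\in\p$, and put $v(\tau)=g(\tau)\cdot u$ and $m=m(v(\tau))$. There are a smooth curve $k(\tau)\in K$ with $k^{-1}g\in Q$ and a smooth function $F$ such that $\beta_\tau=\Ad(k(\tau))\beta$ has the following properties.
\begin{enumerate}
\item[(a)] $\beta_\tau'=|\ad\beta_\tau|\,\sigma$.
\item[(b)] $\ip{m}{\beta_\tau}\geq b^2$.
\item[(c)] $F'=\ip{\sigma}{m-\beta_\tau}$, and $F$ is bounded below.
\item[(d)] If $F$ is bounded and $m-\beta_\tau\to0$, then the distance from $v/\|v\|$ to $K\cdot z$ tends to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k(0)$ with $k(0)^{-1}g(0)\in Q$. Write $\xi=\Ad(k^{-1})\sigma=\sum\xi_\lambda$ with $\xi_\lambda\in\g_\lambda$. As $\xi\in\p$, we have $\xi_\lambda^t=\xi_{-\lambda}$. We may therefore define $k(\tau)\in K$ by the differential equation
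\[k^{-1}k'=\sum_{\lambda>0}(\xi_{-\lambda}-\xi_\lambda)\in\lk .\]
Then $x=k^{-1}g$ satisfies $x'x^{-1}=\xi_0+2\sum_{\lambda>0}\xi_\lambda$, so $x$ stays in $Q$. Moreover $[k^{-1}k',\beta]=\sum|\lambda|\xi_\lambda$, which is (a). Since $x\cdot u\in V_{\geq b^2}$, we obtain (b).

Define $F=\log\|v\|-\log\chi(x)$. Its derivative is $\ip{\sigma}{m}-\ip{\xi_0}{\beta}=\ip{\sigma}{m-\beta_\tau}$. The component of $x\cdot u$ in $V_{b^2}$ is $\chi(x)\,\ell\cdot u_0$ for some $\ell=\ell(\tau)\in H_\beta$. Thus $F\geq\log\|\ell\cdot u_0\|$, which is bounded below by Theorem \ref{thm:label}. This proves (c).

For (d), take any sequence $\tau_j\to\infty$. Pass to a subsequence along which $F\to F_\infty$ and $x\cdot u/\|x\cdot u\|\to u_\infty\in V_{\geq b^2}$. Then $m(u_\infty)=\beta$. In particular $\ip{\beta\cdot u_\infty}{u_\infty}=b^2$, and so $u_\infty\in V_{b^2}$. Taking components in $V_{b^2}$ gives
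\[e^{F_\infty}u_\infty=\lim \ell(\tau_j)\cdot u_0\in\overline{H_\beta\cdot u_0}.\]
This vector is a zero of the moment map of $H_\beta$, because $\beta\perp\mathfrak h_\beta$. It therefore lies in $K_\beta\cdot z_0$, and $u_\infty\in K\cdot z$.
\end{proof}

We first use the lemma to identify $z$. The resulting statement is known; see \cite{Jab,BW}.

\begin{prop}\label{prop:grad}
From any point of $G\cdot[u]$, the negative gradient flow of $\|m\|^2$ approaches $K\cdot[z]$. Moreover $b=\inf_{G\cdot u}\|m\|$, and $G\cdot[u]$ is distinguished if and only if it contains $[z]$.
\end{prop}

\begin{proof}
Take $\sigma=-m$. By (b) and (c), $F'\leq-\|m-\beta_\tau\|^2$. Hence $F$ is bounded and $\|m-\beta_\tau\|^2$ is integrable. Its derivative is bounded, so (d) applies. Part (b) gives $\|m\|\geq b$ on the orbit, and $\|m\|\to b$ along the flow. Finally, $[z]$ is critical by \eqref{eq:z}, while a critical point in the orbit is fixed by the flow and so lies in $K\cdot[z]$.
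\end{proof}

\section{Distinguished Orbits and Self-Similar Spacetimes}
We now specialize to $G=\{g\in GL_n\R:\ |\det g|=1\}$ and $K=O(n)$, with $\ip XY=\tr XY^t$.

\subsection*{Curvature as a moment map}
Identify $\s$ with $\R^n$ and let $\mu$ be its bracket. Complete solvability means that $\ad\s$ can be put in triangular form over $\R$. The diagonal entries are the roots $\alpha_1,\dots,\alpha_n\in(\R^n)^*$, and the Killing form is $\sum\alpha_i^2$. We regard $v=(\mu,\alpha_1,\dots,\alpha_n)$ as a vector in the $GL_n\R$-module
\[V=\big(\wedge^2(\R^n)^*\otimes\R^n\big)\oplus\big((\R^n)^*\big)^n,\qquad
\|v\|^2=\tfrac14\sum_{i,j}|\mu(e_i,e_j)|^2+\tfrac12\sum_i|\alpha_i|^2 .\]
The matrix $I\in\mathfrak{gl}_n\R$ acts on $V$ as $-1$. Automorphisms of $\s$ permute the roots, so every derivation annihilates $v$. Since $\s$ is unimodular, the Ricci operator of the standard inner product is given by \cite[7.38]{Bes}
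\[\ip{\Ric X}{X}=\tfrac14\sum_{i,j}\ip{\mu(e_i,e_j)}{X}^2-\tfrac12\sum_i|\mu(X,e_i)|^2-\tfrac12\sum_i\alpha_i(X)^2 .\]
The right side equals $\ip{(XX^t)\cdot v}{v}$. Consequently
\begin{equation}\label{eq:ric}
\scal=-\|v\|^2,\qquad \Ric=\|v\|^2\big(m(v)-\tfrac1nI\big).
\end{equation}
For $a\in GL_n\R$, the metric $\ip{a\,\cdot}{a\,\cdot}$ is described in an orthonormal frame by $a\cdot v$. We choose the identification of $\s$ with $\R^n$ so that $v$ is the vector $u$ of Theorem \ref{thm:label}. By \eqref{eq:ric} and Proposition \ref{prop:grad},
\[1/\eta=b^2+1/n .\]

The vector $z$ is a limit of points of $GL_n\R\cdot u$. The Jacobi identity, solvability, unimodularity and the identity $\det(\lambda-\ad X)=\prod(\lambda-\alpha_i(X))$ all pass to limits. So $z$ is the vector of a non-abelian, unimodular, completely solvable Lie algebra. Let $S_\infty$ be its simply connected group.

A metric is a \textit{solvsoliton} if $\Ric$ is the sum of a scalar and a derivation. By \eqref{eq:ric}, this happens exactly when the corresponding point of $\mathbb PV$ is critical. Thus $z$ defines a solvsoliton on $S_\infty$. It is the limit of the normalized Ricci flow on $S$, which by \eqref{eq:ric} is the gradient flow up to a change of time. By Proposition \ref{prop:grad}, we have $S_\infty\cong S$ if and only if $G\cdot[u]$ is distinguished, that is, if and only if $S$ admits a solvsoliton.

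\subsection*{The Einstein equations}
Let $W=\frac12\met_t^{-1}\dot\met_t$ be the shape operator of the slices and let $H=\tr W$. Write $\met_t=\ip{a(t)\,\cdot}{a(t)\,\cdot}$ with $\dot a=aW$. Then $L=aWa^{-1}$ is a symmetric matrix and $\dot L=a\dot Wa^{-1}$. The Einstein equations consist of the evolution equations
\begin{equation}\label{eq:evol}
\dot a=La,\qquad \dot L+HL+\Ric=\frac{(2-\gamma)\rho}{n-1}\,I,\qquad \dot\rho=-\gamma H\rho,
\end{equation}
and the constraints
\begin{equation}\label{eq:con}
\scal+H^2-\|L\|^2=2\rho,\qquad \tr(W\ad X)=0\quad(X\in\s).
\end{equation}
Here $\Ric$ and $\scal$ are computed from $a\cdot u$, and the last equation is $\operatorname{div}W=0$. Since $\scal<0$, the first constraint shows that $H$ never vanishes. The solution is \textit{expanding} if $H>0$.

Introduce the time $\tau$ with $\dot\tau=H$ and $\tau=0$ initially, and the scale-invariant variables
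\[g=|\det a|^{-1/n}a,\quad v=g\cdot u,\quad \sigma=\frac LH-\frac In,\quad \Omega=\frac{-\scal}{H^2},\quad \Theta=\frac{2\rho}{H^2}.\]
Put $c=1-1/n$, $\kappa=(2-\gamma)/2c$ and $A=\Omega+\kappa\Theta$. Note that $0\leq\kappa<1$. The trace of the middle equation of \eqref{eq:evol} gives
\begin{equation}\label{eq:H}
(\log H)'=A-1,
\end{equation}
where primes denote $d/d\tau$. The remaining equations and the first constraint become
\begin{equation}\label{eq:flow}
g'=\sigma g,\qquad \sigma'=-A\sigma-\Omega\,m(v),\qquad \Theta'=2\Theta(\kappa c-A),\qquad \Omega+\Theta+\|\sigma\|^2=c .
\end{equation}
Differentiating the last of these, we find
\begin{equation}\label{eq:Om}
\Omega'=2\Omega\big(\ip{\sigma}{m(v)}+c-A\big).
\end{equation}
Hence $\Omega>0$ and $\Theta\geq0$ persist, and $\sigma,\Omega,\Theta$ stay bounded. So the solution exists for all $\tau\geq0$. As $A\leq c<1$, the function $H$ decreases, and $t\to\infty$ as $\tau\to\infty$.

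\subsection*{The soliton cosmology}
Define
\begin{equation}\label{eq:s}
s=\min\{1,\ c(1-\kappa)/b^2\},\qquad A_*=c-sb^2,
\end{equation}
with $s=1$ when $b=0$. Since $c(1-\kappa)=\gamma/2-1/n$, we have $sb^2=1/h-1/n$ and $A_*=1-1/h$, with $h$ as in \eqref{eq:eta}. Suppose that $h>1$, and put
\[P=h\big(\tfrac1nI-s\beta\big),\qquad z_*=\sqrt{sh(h-1)}\;z .\]

\begin{prop}\label{prop:sol}
Give the Lie algebra of $S_\infty$ the bracket of $z_*$. Then $-dt^2+\ip{t^P\,\cdot}{t^P\,\cdot}$, with density $\rho=c(1-s)h^2/2t^2$, solves \eqref{eq:evol} and \eqref{eq:con} on $(0,\infty)\times S_\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:z} we have $P\cdot z=-h(\frac1n+sb^2)z=-z$, so $t^P\cdot z_*=z_*/t$. Thus $L=P/t$, $H=h/t$ and $t^2\Ric=sh(h-1)(\beta-\frac1nI)$. It follows that
\[t^2(\dot L+HL+\Ric)=(1-s)h(h-1)\,\tfrac1nI .\]
If $s=1$, both this expression and $\rho$ vanish. If $s<1$, then $\gamma=2/h$, and \eqref{eq:evol} again holds. Next,
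\[t^2(\scal+H^2-\|L\|^2)=h^2(-sA_*+c-s^2b^2)=h^2c(1-s).\]
Finally, both $I$ and $\beta=m(z)$ are orthogonal to the inner derivations of $z$.
\end{proof}

This is the soliton cosmology of $S$. It is self-similar because $P-I$ is a derivation. When $\eta\geq2/\gamma$ it is a vacuum solution, even if we started with a fluid.

\begin{defin}
A cosmology over $S$ \emph{converges to the soliton cosmology} if there are diffeomorphisms $\varphi_\lambda:S_\infty\to S$ such that the metrics $-dt^2+\lambda^{-2}\varphi_\lambda^*\met_{\lambda t}$ converge to it as $\lambda\to\infty$, smoothly on compact subsets of $(0,\infty)\times S_\infty$.
\end{defin}

Let $w\geq0$ be the least number such that $\g_{>w}\subseteq\ad\s$. It is at most the largest eigenvalue of $\ad\beta$, so
\[hsw\leq p_{\max}-p_{\min}.\]
We close the section with our main results.

\begin{thm}\label{thm:main}
Suppose that $p_{\max}-p_{\min}<h-1$ or, more generally, that $hsw<h-1$. Then every cosmology over $S$ converges to the soliton cosmology of $S$.
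\end{thm}

\begin{cor}\label{cor:rank}
If $\eta>2+\sqrt3$, then every cosmology over $S$ converges to the soliton cosmology, in vacuum and for all $\gamma\in(2/n,2)$. This applies whenever $\codim U+\dim[U,U]\geq34$ for every subspace $U\subseteq\s$.
\end{cor}

\begin{thm}\label{thm:sharp}
Suppose that $h>1$ and that $\s$ has a derivation $D\in\g_{\geq\nu}$ which is not inner, where $hs\nu>h-1$. Then every cosmology which converges to the soliton cosmology satisfies $\tr(WD)=0$. For each initial metric, this condition fails on an open dense set of solutions $(W,\rho)$ of the constraints.
\end{thm}

\section{Proofs of Main Theorems}
The system \eqref{eq:flow}, with $v=g\cdot u$, $\sigma\in\p$ and $A=\Omega+\kappa\Theta$, makes sense for any $G$ and $V$ as in Section 2 and any $c>0$. Equation \eqref{eq:Om} remains valid. We consider solutions with $\Omega>0$ for which either $0<\kappa<1$ and $\Theta>0$, or $\kappa=0$ and $\Theta\equiv0$. Define $s$ and $A_*$ by \eqref{eq:s}.

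\begin{thm}\label{thm:flow}
Let $w\geq0$ satisfy $sw<A_*$. Consider a solution of \eqref{eq:flow} such that $\sigma\perp\Ad(g)\g_{>w}$ for all $\tau$. Then the distance from $v/\|v\|$ to $K\cdot z$ tends to zero, and
\[\sigma+s\,m(v)\to0,\qquad\Omega\to sA_*,\qquad\Theta\to c(1-s),\qquad A\to A_* .\]
\end{thm}

\textit{Remark.} The orthogonality hypothesis is empty when $w$ is the largest eigenvalue of $\ad\beta$.\\

We first derive the results of Section 4, and prove Theorem \ref{thm:flow} last.\\

\textbf{Proof of Theorem \ref{thm:main}.}
The hypothesis says that $sw<A_*$. The second constraint in \eqref{eq:con}, together with unimodularity, gives $\sigma\perp\Ad(g)\ad\s$. Since $\g_{>w}\subseteq\ad\s$, Theorem \ref{thm:flow} applies. By \eqref{eq:H} we have $\frac{d}{dt}H^{-1}=1-A\to1/h$, and hence $tH\to h$.

Choose $k_\lambda\in O(n)$ so that $k_\lambda\cdot v/\|v\|$, evaluated at $t=\lambda$, tends to $z$. Then $\Ad(k_\lambda)\sigma\to-s\beta$ at these times. Use $T_\lambda=\lambda^{-1}k_\lambda a(\lambda)$ to identify $\s$ with $\R^n$ anew. The vector of $\s$ becomes $T_\lambda\cdot u$. Its squared norm is $(\lambda H)^2\Omega$, which tends to $sh(h-1)$, so $T_\lambda\cdot u\to z_*$. The metric $\lambda^{-2}\met_{\lambda t}$ becomes $\ip{a_\lambda(t)\,\cdot}{a_\lambda(t)\,\cdot}$, where
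\[a_\lambda(t)=k_\lambda\,a(\lambda t)\,a(\lambda)^{-1}k_\lambda^{-1}.\]
Together with $\rho_\lambda(t)=\lambda^2\rho(\lambda t)$, this solves \eqref{eq:evol} for the vector $T_\lambda\cdot u$. The data at $t=1$ satisfy
\[a_\lambda(1)=I,\qquad \dot a_\lambda(1)=\lambda H\big(\tfrac1nI+\Ad(k_\lambda)\sigma\big)\to P,\qquad \rho_\lambda(1)\to\tfrac12c(1-s)h^2 .\]
The limits are the data of the solution in Proposition \ref{prop:sol}. By smooth dependence on initial conditions and parameters, $a_\lambda(t)\to t^P$ with all derivatives on compact subsets of $(0,\infty)$.

The exponential map of a simply connected completely solvable group is a diffeomorphism. In exponential coordinates the Maurer--Cartan form at $X$ is $(1-e^{-\ad X})/\ad X$, which is analytic in $X$ and the bracket jointly. Therefore the maps $\varphi_\lambda=\exp_S\circ\,T_\lambda^{-1}\circ\exp_{S_\infty}^{-1}$ give the required convergence. \qed\\

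\textbf{Proof of Corollary \ref{cor:rank}.}
Let $x_1,\dots,x_n$ be the eigenvalues of $\eta(\frac1nI-\beta)$, with orthonormal eigenvectors $e_i$. Then $\sum x_i^2=\eta$, so $\eta w\leq\max(x_i-x_j)\leq\sqrt{2\eta}$. If $\eta>2+\sqrt3$, then $\sqrt{2\eta}<\eta-1$. Hence $sw\leq w<1-1/\eta\leq1-1/h$, and Theorem \ref{thm:main} applies.

The condition $u\in V_{\geq b^2}$ implies that $x_i+x_j-x_l\geq1$ whenever $\ip{[e_i,e_j]}{e_l}\neq0$. Let $U$ be spanned by the $e_i$ with $x_i<1/3$. Then $[U,U]$ lies in the span of the $e_l$ with $x_l<-1/3$. Thus
\[\codim U+\dim[U,U]\leq\#\{i:|x_i|\geq1/3\}\leq9\eta .\]
If the left side is at least $34$, then $\eta\geq34/9>2+\sqrt3$. \qed\\

\textbf{Proof of Theorem \ref{thm:sharp}.}
We have $\nu>0$, so $D$ is nilpotent. Put $D_\tau=\Ad(g)D$, so that $\tr(WD)=H\ip{\sigma}{D_\tau}$. Since $D_\tau'=[\sigma,D_\tau]$ and $D_\tau\cdot v=0$, equation \eqref{eq:flow} gives
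\[\ip{\sigma}{D_\tau}'=-A\ip{\sigma}{D_\tau}.\]
Suppose the cosmology converges to the soliton cosmology. The scale-invariant functions $\|m\|$, $\|\sigma+sm\|$ and $A$ then tend to their values there, namely $b$, $0$ and $A_*$. By Lemma \ref{lem:frame}(b) we have $\|m-\beta_\tau\|^2\leq\|m\|^2-b^2\to0$, and so $\sigma+s\beta_\tau\to0$. As $k^{-1}g\in Q$, the matrix $D_\tau$ lies in $\Ad(k)\g_{\geq\nu}$. Therefore
\[(\log\|D_\tau\|)'=\frac{\ip{[\sigma,D_\tau]}{D_\tau}}{\|D_\tau\|^2}\leq-s\nu+o(1).\]
Since $s\nu>A_*$, the ratio $\ip{\sigma}{D_\tau}/\|D_\tau\|$ is either identically zero or unbounded. It is bounded by $\sqrt c$, so it is zero.

Now fix an initial metric. The expanding solutions of \eqref{eq:con} are parametrized by $\rho$ and by the traceless part of $W$, which ranges over a linear space. It suffices to show that $\tr(WD)$ does not vanish identically on this space. If it did, the symmetric part of $D$ would equal that of some $\ad X$, and $D-\ad X$ would be skew-symmetric. By Lie's theorem applied to the solvable algebra $\R D+\ad\s$, the eigenvalues of $D-\ad X$ are the real numbers $-\alpha_i(X)$. So $D=\ad X$, contrary to hypothesis. \qed\\

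\textbf{Proof of Theorem \ref{thm:flow}.}
Take $k$, $\beta_\tau$ and $F$ from Lemma \ref{lem:frame}, and write $m=m(v)$. By \eqref{eq:s} and the hypothesis,
\begin{equation}\label{eq:const}
0<s\leq1,\qquad A_*>0,\qquad A_*\geq\kappa c,\qquad A_*=\kappa c\ \text{ if }s<1 .
\end{equation}
Define
\[\delta=\sigma+s\beta_\tau,\qquad y=s\ip{\delta}{\beta_\tau},\qquad q=c+s\ip{\sigma}{\beta_\tau},\qquad E=\ip{m-\beta_\tau}{\beta_\tau}\geq0,\]
and the constants
\[q_*=c-s^2b^2,\qquad \theta=sA_*/q_* .\]
We have $q_*\geq A_*>0$ and $0<\theta\leq1$, with $\theta=1$ exactly when $s=1$. Substituting $\sigma=\delta-s\beta_\tau$ gives
\begin{equation}\label{eq:q}
q=q_*+y,\qquad \Omega+\Theta=q+y-\|\delta\|^2 .
\end{equation}
Since $\|\sigma\|\leq\sqrt c$ and $sb<\sqrt c$, the function $q$ lies between two positive constants. Our monotone quantity is
\[M=\tfrac\theta2\log\Omega+\tfrac{1-\theta}2\log\Theta-\theta F-\log q .\]
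The second term is omitted when $s=1$. By \eqref{eq:const}, this includes the case $\kappa=0$.

\begin{lemma}\label{lem:mono}
$\displaystyle qM'\geq(A_*-sw)\|\delta\|^2+s\Omega E+\frac{A_*}{q_*}\,y^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, \eqref{eq:Om} and Lemma \ref{lem:frame}(c),
\[(M+\log q)'=\theta\big(\ip{\sigma}{\beta_\tau}+c\big)+(1-\theta)\kappa c-A .\]
Now $\ip{\sigma}{\beta_\tau}+c=A_*+y/s$, and $(1-\theta)(\kappa c-A_*)=0$ by \eqref{eq:const}. Hence
\begin{equation}\label{eq:M1}
(M+\log q)'=A_*-A+\frac{A_*}{q_*}\,y .
\end{equation}
Next we estimate $q'$. Write $\Ad(k^{-1})\sigma=\sum\xi_\lambda$ as before. Since $\Ad(g)\g_{>w}=\Ad(k)\g_{>w}$ and $\xi_{-\lambda}=\xi_\lambda^t$, the hypothesis gives $\xi_\lambda=0$ for $|\lambda|>w$. For $\lambda\neq0$, the $\xi_\lambda$ are also the components of $\Ad(k^{-1})\delta$. So Lemma \ref{lem:frame}(a) yields
\[\ip{\sigma}{\beta_\tau'}=\sum|\lambda|\,\|\xi_\lambda\|^2\leq w\|\delta\|^2 .\]
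Using the equation for $\sigma'$, we obtain
\[q'\leq sw\|\delta\|^2-A(q-c)-s\Omega(b^2+E).\]
Moreover $cA-sb^2\Omega=A_*\Omega+\kappa c\,\Theta\leq A_*(\Omega+\Theta)$. With \eqref{eq:q}, this gives
\begin{equation}\label{eq:M2}
q'\leq sw\|\delta\|^2-Aq+A_*\big(q+y-\|\delta\|^2\big)-s\Omega E .
\end{equation}
Multiply \eqref{eq:M1} by $q$ and subtract \eqref{eq:M2}. The terms containing $y$ add up to $A_*y(q/q_*-1)=A_*y^2/q_*$, and the lemma follows.
\end{proof}

We continue with the proof of the theorem. The function $M$ is non-decreasing. Each of its terms is bounded above, because $\Omega,\Theta\leq c$, the function $F$ is bounded below, and $q$ is bounded away from zero. Hence each term is bounded below as well. Thus $F$ is bounded and $\inf\Omega>0$. Integrating Lemma \ref{lem:mono}, we find that $\|\delta\|^2$ and $E$ are integrable.

The variables $(v/\|v\|,\sigma,\Theta,\beta_\tau)$ satisfy a smooth autonomous system and stay in a compact set. So their derivatives of each order are bounded. It follows that $\delta\to0$ and $E\to0$, and then that $\delta'\to0$. On the other hand, since $|\ad\beta_\tau|\beta_\tau=0$,
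\[\delta'=sA\beta_\tau-\Omega m-A\delta+s|\ad\beta_\tau|\,\delta .\]
Therefore
\begin{equation}\label{eq:force}
\Omega m-sA\beta_\tau\to0 .
\end{equation}
As $\inf\Omega>0$, the component of $m$ orthogonal to $\beta_\tau$ tends to zero. Together with $E\to0$, this shows that $m-\beta_\tau\to0$. Hence $\sigma+sm\to0$, and Lemma \ref{lem:frame}(d) shows that $v/\|v\|$ approaches $K\cdot z$.

It remains to find the limits of $\Omega$ and $\Theta$. By \eqref{eq:q} we have $\Omega+\Theta\to q_*$. If $\Theta\equiv0$, then $s=1$ and $q_*=A_*$, and we are done. So assume that $\kappa>0$.

If $b>0$, then \eqref{eq:force} gives $(1-s)\Omega-s\kappa\Theta\to0$. The two limiting linear equations are independent, and by \eqref{eq:const} their solution is $(\Omega,\Theta)=(sA_*,c(1-s))$.

If $b=0$, then $s=1$ and $\Omega+\Theta\to c$. Thus $(\log\Theta)'=-2(1-\kappa)\Omega+o(1)$, which forces $\Theta\to0$ and $\Omega\to c=A_*$.

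In both cases $A=\Omega+\kappa\Theta\to A_*$. \qed

\section{Applications to homogeneous cosmologies}
We begin with the groups which Corollary \ref{cor:rank} leaves out. Every one of them is covered by Theorem \ref{thm:main} for some range of fluids.

\begin{cor}
For every $S$ there is $\gamma_0>2/n$ such that all cosmologies over $S$ with $2/n<\gamma<\gamma_0$ converge to the soliton cosmology. For the Heisenberg groups one may take $\gamma_0=2$.
\end{cor}

\begin{proof}
As $\gamma\to2/n$ we have $sb^2\to0$, so $A_*\to c$. Either $b=0$, and then $w=0$, or else $s\to0$. In both cases $sw<A_*$ for $\gamma$ near $2/n$.

For a Heisenberg algebra, let $u$ be the standard soliton. Then $\g_{>0}$ consists of the linear maps from the orthogonal complement of the center to the center. All of these are inner, so $w=0$. Also $h\geq2/\gamma>1$.
\end{proof}

In dimension three we have $\beta=\frac23\operatorname{diag}(-1,-1,2)$ and $s=(3\gamma-2)/16$. The exponents are $\frac{2+\gamma}{4\gamma},\frac{2+\gamma}{4\gamma},\frac{2-\gamma}{2\gamma}$, and we recover the classical fact that the Collins--Stewart solution attracts all fluid models of Bianchi type II \cite{CS,WH}.

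The next family crosses the threshold.

\begin{thm}
Let $N_r$ be the group of real unitriangular $r\times r$ matrices, $r\geq5$. Its vacuum soliton cosmology lives on $N_r$ and has exponent $1-2(j-i)/r$ on the matrix unit $E_{ij}$. If $r\geq6$, every vacuum cosmology over $N_r$ converges to it. If $r=5$, then for each initial metric an open dense set of vacuum cosmologies does not.
\end{thm}

\begin{proof}
Declare the $E_{ij}$, $i<j$, to be orthonormal. The Ricci operator is diagonal, with entries
\[\tfrac12(j-i-1)-\tfrac12\big(r-1-(j-i)\big)=j-i-\tfrac r2 .\]
The grading by $j-i$ defines a derivation, so this metric is a soliton and we take it as $u$. A direct summation gives $\eta=\scal^2/|\Ric|^2=(r-1)(r-2)/6>1$. Hence $h=\eta$, and $P=\eta\Ric/\scal$ has the stated eigenvalues. In particular $p_{\max}-p_{\min}=2(r-2)/r<2$. For $r\geq6$ we have $h-1\geq7/3$, and Theorem \ref{thm:main} applies.

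For $r=5$ we have $h-1=1$ and $p_{\max}-p_{\min}=6/5$. The top eigenspace of $\ad\beta$ consists of the linear maps from degree one to the center. These are derivations, and they form a space of dimension four. An inner derivation in this space comes from an element of degree three, and such elements form a space of dimension two. So Theorem \ref{thm:sharp} applies.
\end{proof}

Whether or not it is an attractor, the soliton gives a lower bound for the expansion of all vacuum solutions.

\begin{prop}
For every $S$ and every vacuum cosmology over $S$, there is $C>0$ such that the volume density $e^\tau$ satisfies $e^\tau\geq Ct^\eta$ for large $t$. If $\eta>1$, the exponent is attained by the soliton cosmology.
\end{prop}

\begin{proof}
The function $\frac12\log\Omega-F$ is bounded above, and its derivative is
\[\|\sigma\|^2+\ip{\sigma}{\beta_\tau}\geq\tfrac12\big(\|\sigma\|^2-b^2\big).\]
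Hence $\int_0^\tau\|\sigma\|^2\leq b^2\tau+C_1$. By \eqref{eq:H} we have $(\log H)'=-\frac1n-\|\sigma\|^2$, so $\dot\tau=H\geq C_2e^{-\tau/\eta}$. Integration gives the bound. The soliton cosmology has $\det t^P=t^\eta$.
\end{proof}

Finally, in the spirit of \cite{Jab}, the late-time exponents do not distinguish between real forms.

\begin{thm}
Let $S_1$ and $S_2$ be groups as above whose Lie algebras have isomorphic complexifications. Then they have the same $\eta$ and, for each $\gamma$, the same exponents $p_i$. In particular, $p_{\max}-p_{\min}<h-1$ holds for one if and only if it holds for the other.
\end{thm}

\begin{proof}
After the roots are suitably ordered, the two vectors lie in one $SL_n\mathbb C$-orbit in the complex projective space of $V\otimes\mathbb C$. By \cite[Sections 2 and 4]{Jab}, the real moment map and its gradient flow agree with the complex ones on real vectors, up to constant factors. By \cite{Kir}, the unitary conjugacy class of the moment map at the limit of the flow is constant on each complex orbit. So the two labels $\beta$ have the same eigenvalues, and these determine $\eta$ and the $p_i$.
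\end{proof}

\end{document}
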